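\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\title[SDEs with time-singular drift]{Well-posedness of stochastic differential equations with time-singular drift: The sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how singular in time a measurable, spatially bounded drift may be for a stochastic differential equation with additive Brownian noise to remain well posed. In every dimension, uniqueness in law holds throughout a Marcinkiewicz class of drifts exactly when the Kolmogorov--Petrovskii integral of the class diverges. The threshold is thus given by the law of the iterated logarithm, and lies beyond the scaling-critical class. On the line, strong solvability has the same threshold. In higher dimensions it holds for small drifts in $L^{2,\infty}_tL^\infty_x$ and fails for some large ones. The proofs rest on comparison with a one-dimensional equation along a geometric sequence of time scales, and on estimates for the two-point motion.
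\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This work concerns the stochastic differential equation
\begin{equation}\label{sde}
X_t=x+\int_s^t b(r,X_r)\dd r+W_t-W_s,\qquad 0\le s\le t\le1,
\end{equation}
where $W$ is a standard Brownian motion in $\R^d$, $d\ge1$. The drift $b:[0,1]\times\R^d\to\R^d$ is a Borel function, about which we assume only that
\begin{equation}\label{bound}
|b(t,x)|\le h(t)\quad\text{for all }(t,x),\qquad h\in L^1(0,1).
\end{equation}

A \emph{solution} is a continuous adapted process satisfying \eqref{sde} on some filtered probability space carrying an $(\F_t)$-Brownian motion $W$. It is \emph{strong} if it is adapted to the completed filtration of $W$. Under \eqref{bound} a solution always exists; see \cite{Kr1} or Proposition \ref{exist}. For bounded drifts it is strong and pathwise unique, by the theorems of Zvonkin \cite{Zv} and Veretennikov \cite{Ve}. This regularization by noise has been extended to drifts in $L^q_tL^p_x$ with $d/p+2/q<1$ \cite{KR}, and to various classes that are invariant under Brownian scaling \cite{BFGM,Ki,Kr2,RZ}. Our aim is to find, at the endpoint $p=\infty$, the singularity of $h$ at which it stops.

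Throughout, $B$ is a one-dimensional Brownian motion, $|E|$ is the Lebesgue measure of a set $E$, $\sgn0=0$, and $h$ is extended by zero outside $[0,1]$.

The following is known. Part (i) is a consequence of Girsanov's theorem.

\begin{Thm}[see \cite{GG,Kr3} for (ii)]\label{known}
{\rm(i)} If $h\in L^2(0,1)$, the solution of \eqref{sde} is unique in law.

\noindent{\rm(ii)} If $d=1$ and $b(t,x)=t^{-\nu}\sgn x$ with $\frac12<\nu<1$, uniqueness in law fails for $(s,x)=(0,0)$.
\end{Thm}

Krylov \cite{Kr3} has recently shown that the drift in (ii) also produces bounded solutions of the backward equation that are discontinuous at an interior point. Between (i) and (ii) lies the scale-invariant bound $h(t)=c/\sqrt t$. It is covered by the results on Morrey drifts \cite{Ki,Kr2} when $c$ is small.

One might expect uniqueness in law to be lost at some large $c$, as happens for the drift $cx/|x|^2$. We show that it survives for every $c$, and somewhat further. To measure the size of $h$ wherever its singularities lie, let $\Psi:[0,1]\to[0,\infty)$ be continuous, concave and nondecreasing, with $\Psi(0)=0$, and suppose that
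$$\psi(t):=\Psi(t)/\sqrt t\quad\text{is positive and nonincreasing on }(0,1].$$
We write $b\in\mathcal B(\Psi)$ if \eqref{bound} holds with some $h$ such that
\begin{equation}\label{class}
\int_Eh(t)\dd t\le\Psi(|E|)\quad\text{for every Borel set }E\subset[0,1].
\end{equation}
This is the unit ball of a Marcinkiewicz space. Constant functions $\psi$ give the balls of the weak Lebesgue space $L^{2,\infty}_tL^\infty_x$. Unbounded $\psi$ give supercritical classes, containing drifts that grow when one zooms in by Brownian scaling. Set
$$I(\psi):=\int_0^1\psi(t)e^{-\psi(t)^2/2}\,\frac{\mathrm dt}{t},\qquad
S(r,\theta):=\PP\big(r+B_t+\Psi(t)>0\ \text{ for all }t\in[0,\theta]\big).$$
Our main result is the following.

\begin{Thm}\label{weak}
Let $d\ge1$.

\noindent{\rm(i)} If $I(\psi)=\infty$, then for every $b\in\mathcal B(\Psi)$ and every $(s,x)$ the solution of \eqref{sde} is unique in law. Its law $\PP_{s,x}$ satisfies, for $s<t\le1$ and Borel sets $A\subset\R^d$,
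\begin{equation}\label{feller}
\big|\PP_{s,x}(X_t\in A)-\PP_{s,y}(X_t\in A)\big|\le S\Big(\frac{|x-y|}2,\,t-s\Big),
\end{equation}
and the right-hand side tends to $0$ as $|x-y|\to0$.

\noindent{\rm(ii)} If $I(\psi)<\infty$, then the drift $b(t,x)=\Psi'(t)\sgn(x_1)e_1$ belongs to $\mathcal B(\Psi)$, and \eqref{sde} with $(s,x)=(0,0)$ has two solutions with mutually singular laws.
\end{Thm}

Uniqueness in (i) holds among all solutions, and no condition on $\operatorname{div}b$ is imposed. Part (ii) is the mechanism of Theorem \ref{known}(ii) taken to its limit; the substance of the theorem is that no other drift in the class, in any dimension, behaves worse. Estimate \eqref{feller} also rules out the spatial discontinuity found in \cite{Kr3}.

The integral $I(\psi)$ is that of the Kolmogorov--Petrovskii test \cite{IM,Pe}. In one dimension, Burdzy, Chen and Sylvester \cite{BCS} related this test to the formation of heat atoms at a moving insulated boundary. That is the closest earlier use of it known to us.

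\begin{remark}\label{rem1}
Let $\ell(t)=\log(e^e/t)$. Uniqueness in law holds for all drifts with
$$|b(t,x)|\le h(t):=\sqrt{\frac{a\log\ell(t)}{t}}$$
if and only if $a\le\frac12$. Indeed, $h$ is decreasing, and Jensen's inequality gives
$$\int_0^th=2\sqrt t\int_0^1\sqrt{a\log\big(\ell(t)-2\log v\big)}\dd v\le\sqrt{4at\log(\ell(t)+2)}.$$
The right-hand side is an admissible $\Psi$, with $I(\psi)=\infty$ for $a\le\frac12$. For $a>\frac12$, the function $\Psi(t)=\sqrt{4at\log\ell(t)}$ has $I(\psi)<\infty$ and $\Psi'\le\Psi/(2t)=h$.
\end{remark}

For strong solutions the answer depends on the dimension. We first give the positive results.

\begin{Thm}\label{strong}
Pathwise uniqueness and strong existence hold for \eqref{sde}, from every $(s,x)$, in each of the following cases:

\noindent{\rm(i)} $d=1$ and $b\in\mathcal B(\Psi)$ with $I(\psi)=\infty$;

\noindent{\rm(ii)} $d\ge2$, and \eqref{bound} holds with $\int_Eh\le c_d|E|^{1/2}$ for all Borel sets $E$ of sufficiently small measure. Here $c_d>0$ depends only on $d$.
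\end{Thm}

Part (i) is sharp by Theorem \ref{weak}(ii). Part (ii) covers every $h$ in a Lorentz space $L^{2,r}$ with $r<\infty$, whatever its norm. The smallness of $c_d$ cannot be dropped:

\begin{Thm}\label{nostrong}
Let $d\ge2$. There are a constant $C$ and a drift $b\in C^\infty((0,1]\times\R^d)$ with
$$|b(t,x)|\le\frac C{\sqrt t},\qquad\operatorname{div}b=0,\qquad b(t,x)=2b(4t,2x)\ \text{ for }0<t\le\tfrac14,$$
such that the following holds for $(s,x)=(0,0)$. The solution of \eqref{sde} is unique in law, two solutions driven by the same Brownian motion can satisfy $X_1\ne X_1'$ almost surely, and no solution is strong.
\end{Thm}

Uniqueness in law without a strong solution goes back to Tsirelson \cite{Ts}, whose drift depends on the past. Hess-Childs and Rowan \cite{HR} obtained it for drifts in $L^\infty_tC^\alpha_x$ with $\alpha<0$. The drift in Theorem \ref{nostrong} is a function, singular at one instant only. Theorems \ref{strong} and \ref{nostrong} show that, for $d\ge2$, strong solvability in $\mathcal B(c\sqrt t)$ is lost at a positive and finite value of $c$. We do not determine this value.

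The proofs are built on three ideas.
\begin{itemize}
\item[(i)] We remove the drift on the set of times where $h$ is large, and estimate the error through the backward equation of the truncated drift. The reflection coupling of Lindvall and Rogers \cite{LR} bounds the solution of that equation by a survival probability for a Brownian motion with drift $h(t)$.

\smallskip
\item[(ii)] The removed times may be scattered. Near the threshold the survival probability tends to zero arbitrarily slowly, so the errors cannot simply be added up. We show that \eqref{class} lets $h$ be close to extremal in only one short interval. Elsewhere the survival probability is very small, and the exceptional interval is crossed in a single step.

\smallskip
\item[(iii)] Strong solvability depends on how quickly the flow separates two points driven by the same noise, compared with the diffusive scale $\sqrt t$. An energy estimate with a Gaussian weight shows that a small drift separates them more slowly. A large drift made of alternating shears separates them faster.
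\end{itemize}

Theorems \ref{weak}, \ref{strong} and \ref{nostrong} are proved in Sections \ref{S2}, \ref{S3} and \ref{S4}, in that order. Two facts that hold for every integrable $h$ are collected in the Appendix.

\section{Proof of Theorem \ref{weak}}\label{S2}

We call a Borel vector field $\beta(t,x)$ \emph{regular} if it is smooth in $x$ and is bounded together with each of its $x$-derivatives. Let $\Phi_{s,t}(x)$ be the stochastic flow of \eqref{sde} with drift $\beta$. For $g\in C_b^\infty(\R^d)$ and $T>0$, the function
\begin{equation}\label{defu}
u(t,x):=\E\,g(\Phi_{t,T}(x)),\qquad t\le T,
\end{equation}
has bounded $x$-derivatives of all orders, is Lipschitz in $t$, and solves $\partial_tu+\frac12\Delta u+\beta\cdot\nabla u=0$. By It\^o's formula, any solution $X$ of \eqref{sde} with drift $b$ satisfies
\begin{equation}\label{ito}
\E\,u(t_2,X_{t_2})-\E\,u(t_1,X_{t_1})=\E\int_{t_1}^{t_2}\big[(b-\beta)\cdot\nabla u\big](t,X_t)\dd t .
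\end{equation}
We fix a smooth, even, compactly supported probability density $\eta$ on $\R^d$ and put $\eta_\delta(x)=\delta^{-d}\eta(x/\delta)$. Convolutions act on $x$ only.

The Kolmogorov--Petrovskii test \cite[\S1.8 and \S4.12]{IM} reads as follows. If $\Psi$ is continuous and nondecreasing and $\psi=\Psi/\sqrt t$ is positive and nonincreasing, then
\begin{equation}\label{test}
\PP\big(B_t<\Psi(t)\text{ for all sufficiently small }t>0\big)=
\begin{cases}1&\text{if }I(\psi)<\infty,\\ 0&\text{if }I(\psi)=\infty.\end{cases}
\end{equation}

\begin{lemma}\label{lemtest}
Suppose that $I(\psi)=\infty$. Then $S(r,\theta)\to0$ as $r\to0$ for each $\theta\in(0,1]$, and $\psi(\tau)^2\le3\log\log(1/\tau)$ along a sequence $\tau\to0$.
\end{lemma}

\begin{proof}
The function $\tilde\Psi=(\Psi^2+t)^{1/2}$ satisfies the hypotheses of \eqref{test}, and $I(\tilde\psi)\ge e^{-1/2}I(\psi)=\infty$. So almost surely $-B_t\ge\tilde\Psi(t)>\Psi(t)$ for some $t\in(0,\theta]$. As $r\downarrow0$, the events defining $S(r,\theta)$ decrease to $\{B_t+\Psi(t)\ge0\text{ for all }t\le\theta\}$, which is therefore null.

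The function $ze^{-z^2/2}$ decreases for $z\ge1$. If $\psi(t)^2>3\log\log(1/t)$ for all small $t$, the substitution $L=\log(1/t)$ would bound the part of $I(\psi)$ near $t=0$ by $\int^\infty\sqrt{3\log L}\,L^{-3/2}\dd L<\infty$.
\end{proof}

The next lemma is a standard use of coupling by reflection; compare \cite{Cr,LR}.

\begin{lemma}\label{lemcoupling}
Let $\beta$ be regular with $|\beta(t,x)|\le h(t)$, and let $u$ be given by \eqref{defu} with $0\le g\le1$.

\noindent{\rm(i)} For $t<T$,
$$|u(t,x)-u(t,y)|\le\PP\Big(\frac{|x-y|}2+B_\sigma+\int_t^{t+\sigma}h>0\ \text{ for all }\sigma\in[0,T-t]\Big).$$

\noindent{\rm(ii)} If moreover $|\beta|\le n$, $n^2\tau\ge1$ and $t+\tau\le T$, then
$$|\nabla u(t,x)|\le4n\,\sup\big\{|u(t',x')-u(t',y')|:\ t\le t'\le t+\tau,\ |x'-y'|\le2\sqrt\tau\big\}.$$
\end{lemma}

\begin{proof}
Start two diffusions $Y,Y'$ with drift $\beta$ from $x,y$ at time $t$. Drive $Y$ by $\mathrm dW$ and $Y'$ by $(\mathrm{Id}-2ee^\top)\dd W$, where $e=(Y-Y')/|Y-Y'|$, until they meet; afterwards let $Y'=Y$. The martingale part of $Y-Y'$ is parallel to $e$. Hence, before the meeting time, $R=|Y-Y'|/2$ satisfies
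$$\mathrm dR_r=\tfrac12\,e\cdot\big(\beta(r,Y_r)-\beta(r,Y'_r)\big)\dd r+e\cdot\mathrm dW_r .$$
The last term is the increment of a one-dimensional Brownian motion, and the drift is at most $h(r)$. Since $|u(t,x)-u(t,y)|\le\PP(R_T>0)$, part (i) follows.

For (ii), let $0<R_t<1/(4n)$. Let $\sigma$ be the first time at which $R$ equals $0$ or $1/(4n)$, or $t+\tau$ if that is earlier. The function $f(z)=1-e^{-4nz}$ is increasing, and
$$\tfrac12f''+nf'=-4n^2e^{-4nz}\le-n^2\quad\text{on }[0,1/(4n)].$$
Therefore $\E\big[f(R_\sigma)+n^2(\sigma-t)\big]\le f(R_t)\le2n|x-y|$. On $\{R_\sigma>0\}$, either $f(R_\sigma)=1-e^{-1}$ or $n^2(\sigma-t)\ge1$. It follows that $\PP(R_\sigma>0)\le4n|x-y|$. Finally,
$$u(t,x)-u(t,y)=\E\big[u(\sigma,Y_\sigma)-u(\sigma,Y'_\sigma)\big],\qquad|Y_\sigma-Y'_\sigma|\le\frac1{2n}\le2\sqrt\tau,$$
and we let $y\to x$.
\end{proof}

The following lemma is where \eqref{class} is needed for sets other than intervals. It isolates the one place at which $h$ can be nearly extremal.

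\begin{lemma}\label{lemcluster}
There is an absolute constant $\tau_0>0$ with the following property. Let $0<\tau\le\tau_0$, $L=\log(1/\tau)$ and $p=\sqrt{3\log L}$. Suppose that $\psi(\tau)\le p$ and that $h$ satisfies \eqref{class}. Then there is a closed interval $J_0$ of length $\sqrt\tau$ such that, for all $t\notin J_0$,
\begin{equation}\label{good}
\PP\Big(\sqrt\tau+B_\sigma+\int_t^{t+\sigma}h>0\ \text{ for all }\sigma\in[0,\sqrt\tau]\Big)\le\frac1L .
\end{equation}
\end{lemma}

\begin{proof}
Put $K=\lfloor L/(2\log L)\rfloor$ and $\sigma_k=\tau L^k$ for $0\le k\le K$, so that $\sigma_K\le\sqrt\tau$. Call a time $t$ \emph{good} if the inequality
\begin{equation}\label{half}
\int_t^{t+\sigma_k}h\le p\sqrt{\sigma_k/2}
\end{equation}
holds for at least $K/2$ of the indices $k\in\{1,\dots,K\}$.

\smallskip
\noindent{\bf Step 1.} All times outside some interval of length $\sqrt\tau$ are good.

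Let $|t-t'|>\sqrt\tau$. The intervals $[t,t+\sigma_k]$ and $[t',t'+\sigma_k]$ are disjoint. By \eqref{class} and the monotonicity of $\Psi$ and $\psi$,
$$\int_t^{t+\sigma_k}h+\int_{t'}^{t'+\sigma_k}h\le\Psi(2\sigma_k)\le p\sqrt{2\sigma_k}.$$
So, for each $k$, \eqref{half} holds at $t$ or at $t'$, and one of these two times is good. The set of times that are not good thus has diameter at most $\sqrt\tau$.

\smallskip
\noindent{\bf Step 2.} Every good time satisfies \eqref{good}.

Outside an event of probability at most $2Ke^{-L/2}$, we have $|B_{\sigma_{k-1}}|\le\sqrt{\sigma_k}$ for all $1\le k\le K$. If these bounds hold and the event in \eqref{good} occurs, then
$$B_{\sigma_k}-B_{\sigma_{k-1}}>-\big(2+p/\sqrt2\big)\sqrt{\sigma_k}$$
for each $k$ satisfying \eqref{half}. These conditions are independent. Each of them fails with probability
$$q=\PP\Big(B_1\ge\frac{2+p/\sqrt2}{\sqrt{1-1/L}}\Big)=L^{-3/4+o(1)}\qquad\text{as }L\to\infty,$$
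because $p^2/4=\frac34\log L$. The probability in \eqref{good} is therefore at most
$$2Ke^{-L/2}+e^{-qK/2}=2Ke^{-L/2}+\exp\big(-L^{1/4+o(1)}\big),$$
which is less than $1/L$ for large $L$.
\end{proof}

In the next proposition the initial value in \eqref{sde} may be any $\F_s$-measurable random variable.

\begin{prop}\label{marginals}
Let $I(\psi)=\infty$ and $b\in\mathcal B(\Psi)$. If $X,X'$ are solutions on $[s,1]$, possibly on different spaces, and $X_s,X'_s$ have the same law, then $X_{t_*},X'_{t_*}$ have the same law for every $t_*\in(s,1]$.
\end{prop}

\begin{proof}
By Lemma \ref{lemtest} there are arbitrarily small $\tau$ to which Lemma \ref{lemcluster} applies. Fix one, and let $L$, $p\ge1$ and $J_0$ be as in that lemma.

\smallskip
\noindent{\bf Step 1.} We truncate the drift. Put $n=p/\sqrt\tau$ and $E=\{t:h(t)>n\}$. A subset of $E$ of measure $\tau$ would carry an integral of $h$ larger than $n\tau\ge\Psi(\tau)$, contrary to \eqref{class}. Hence
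\begin{equation}\label{tail}
|E|\le\tau,\qquad\int_Eh\le\Psi(\tau)\le p\sqrt\tau .
\end{equation}
Define a regular field on $[0,3]\times\R^d$ by
$$\beta(t,\cdot):=\mathbf 1_{[s,t_*]\setminus E}(t)\;b(t,\cdot)*\eta_\delta .$$
Then $|\beta|\le\min\{h,n\}$. By Lemma \ref{ac}, $X_t$ has a density for almost every $t$. Dominated convergence and \eqref{tail} give
\begin{equation}\label{error}
\limsup_{\delta\to0}\ \E\int_s^{t_*}|b-\beta|(t,X_t)\dd t\le p\sqrt\tau .
\end{equation}

Take $g\in C_b^\infty$ with $0\le g\le1$, and define $u$ by \eqref{defu} with $T=3$. As $\beta$ vanishes after $t_*$, the function $G:=u(t_*,\cdot)$ is the convolution of $g$ with the Gaussian of covariance $(3-t_*)\mathrm{Id}$. It does not depend on $\tau$ or $\delta$. Let $J$ be the set of $t\in[s,t_*]$ for which $[t,t+\tau]$ meets $J_0$. It is empty or a closed interval of length at most $2\sqrt\tau$.

\smallskip
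\noindent{\bf Step 2.} We estimate the error outside $J$. Let $t\in[s,t_*]\setminus J$. By Lemma \ref{lemcoupling}(i) and \eqref{good}, the supremum in Lemma \ref{lemcoupling}(ii) is at most $1/L$. Thus $|\nabla u(t,\cdot)|\le4n/L$, and
\begin{equation}\label{outside}
\Big|\E\int_{[s,t_*]\setminus J}\big[(b-\beta)\cdot\nabla u\big](t,X_t)\dd t\Big|\le\frac{4n}L\,\E\int_s^{t_*}|b-\beta|(t,X_t)\dd t .
\end{equation}

\smallskip
\noindent{\bf Step 3.} We cross $J=[t_1,t_2]$ in one step. Let $Y=\Phi_{t_1,t_2}(X_{t_1})$, where the flow is driven by the Brownian motion of $X$. Then
$$\E\,u(t_1,X_{t_1})=\E\,u(t_2,Y),\qquad|X_{t_2}-Y|\le2\int_Jh\le2\Psi(2\sqrt\tau).$$
Since $\int_{t_2}^{t_2+\sigma}h\le\Psi(\sigma)$ for $\sigma\le1$, Lemma \ref{lemcoupling}(i) yields
\begin{equation}\label{inside}
\big|\E\,u(t_2,X_{t_2})-\E\,u(t_1,X_{t_1})\big|\le S\big(\Psi(2\sqrt\tau),1\big).
\end{equation}

\smallskip
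\noindent{\bf Step 4.} Apply \eqref{ito} on the components of $[s,t_*]\setminus J$, and use \eqref{error}--\eqref{inside} together with $np\sqrt\tau=p^2=3\log L$. This gives
$$\limsup_{\delta\to0}\big|\E\,G(X_{t_*})-\E\,u(s,X_s)\big|\le S\big(\Psi(2\sqrt\tau),1\big)+\frac{12\log L}L .$$
The same bound holds for $X'$, and $\E\,u(s,X_s)=\E\,u(s,X'_s)$. Letting $\tau\to0$ and using Lemma \ref{lemtest}, we obtain $\E\,G(X_{t_*})=\E\,G(X'_{t_*})$. The choices $g(x)=\frac12(1+\cos(\xi\cdot x+\alpha))$, with $\xi\in\R^d$ and $\alpha\in\R$, show that the two characteristic functions agree.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{weak}}]
\noindent{\bf Step 1.} We prove (i). Passing from marginals to laws is the usual induction \cite[Theorem 4.4.2]{EK}. Suppose that two solutions from $(s,x)$ have the same joint law at the times $t_1<\dots<t_k$. Weight each probability measure by the normalized density $\prod_{i\le k}f_i(X_{t_i})$, where the $f_i$ are positive and bounded. Both processes remain solutions on $[t_k,1]$, and they have the same law at time $t_k$. By Proposition \ref{marginals} they have the same law at any later time $t_{k+1}$. Hence all finite-dimensional distributions agree.

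By uniqueness and Proposition \ref{exist}, $\PP_{s,x}$ is the weak limit of the laws of diffusions with regular drifts bounded by $h$. Lemma \ref{lemcoupling}(i) then gives \eqref{feller} with $\mathbf 1_A$ replaced by any $g\in C_b^\infty$ with $0\le g\le1$, and this implies \eqref{feller}. The last assertion is Lemma \ref{lemtest}.

\smallskip
\noindent{\bf Step 2.} We prove (ii). The right derivative $h=\Psi'$ is nonincreasing, so it satisfies \eqref{class}. Put $Y_t=W_t+\Psi(t)e_1$, with first coordinate $Y^1$. By \eqref{test}, the stopping time
$$\sigma=\min\big\{1,\ \inf\{t>0:Y_t^1\le0\}\big\}$$
is almost surely positive. The process $\theta_t=h(t)(\sgn Y^1_t-1)$ vanishes on $(0,\sigma)$, and is bounded by $2h(\sigma)$ afterwards. Conditioning on $\F_\sigma$, we see that
$$Z=\exp\Big(\int_0^1\theta_t\dd W^1_t-\frac12\int_0^1\theta_t^2\dd t\Big)$$
has mean one. By Girsanov's theorem, $Y$ solves \eqref{sde} under the equivalent measure $Z\,\PP$, with the Brownian motion $W_t-e_1\int_0^t\theta_r\dd r$. As $b$ is odd in $x$, the process $-Y$ is a solution too. The first coordinate of $Y$ is positive for all small $t>0$ and that of $-Y$ is negative, so their laws are mutually singular.
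\end{proof}

\section{Proof of Theorem \ref{strong}}\label{S3}

Part (ii) requires a bound on the derivative of the flow that involves no derivative of the drift. Energy estimates for the moments of such derivatives appear in \cite{BFGM}. Here we weight the energy by the heat kernel, which gives a pointwise bound at once. Matrices carry the Hilbert--Schmidt norm.

\begin{lemma}\label{lemflow}
There is a constant $C_d\ge1$ such that, for every regular $\beta$ with $|\beta(t,x)|\le k(t)$ and all $t_0<T$, $x_0\in\R^d$,
$$\E\,|\nabla\Phi_{t_0,T}(x_0)|^2\le d\exp\Big\{C_d\int_{t_0}^T\Big(k(t)^2+\frac{k(t)}{\sqrt{t-t_0}}\Big)\dd t\Big\}.$$
\end{lemma}

\begin{proof}
Let $m(t,x)=\E\big[\nabla\Phi_{t,T}(x)^\top\nabla\Phi_{t,T}(x)\big]$. This symmetric matrix has bounded $x$-derivatives of all orders. The function $\xi^\top m\xi=\E|\nabla\Phi_{t,T}(x)\xi|^2$ solves the backward equation of the diffusion coupled with its linearization $\dot\xi=(\nabla\beta)\xi$. With summation over repeated indices, this reads
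$$\partial_tm_{ij}+\tfrac12\Delta m_{ij}+\beta\cdot\nabla m_{ij}+\partial_i\beta_l\,m_{lj}+\partial_j\beta_l\,m_{il}=0,\qquad m(T,\cdot)=\mathrm{Id}.$$
Write $z=x-x_0$, $\theta=t-t_0$ and $\gamma=(2\pi\theta)^{-d/2}e^{-|z|^2/(2\theta)}$. Define $N,D,Z\ge0$ by
$$N^2=\int|m|^2\gamma\dd x,\qquad D^2=\int|\nabla m|^2\gamma\dd x,\qquad Z^2=\int|m|^2\frac{|z|^2}{\theta^2}\gamma\dd x.$$
Since $\nabla\gamma=-z\gamma/\theta$, integration by parts gives
$$Z^2=\frac1\theta\int\operatorname{div}\big(|m|^2z\big)\gamma\dd x\le\frac d\theta N^2+2DZ,$$
so that $Z\le2D+N\sqrt{d/\theta}$. Since $\partial_t\gamma=\frac12\Delta\gamma$, for almost every $t$ we have
$$\frac{\mathrm d}{\mathrm dt}N^2=D^2-2\int m_{ij}\,\beta\cdot\nabla m_{ij}\,\gamma\dd x+4\int\beta_l\,\partial_i\big(m_{lj}m_{ij}\gamma\big)\dd x .$$
With constants depending only on $d$, it follows that
$$\frac{\mathrm d}{\mathrm dt}N^2\ge D^2-CkN(D+Z)\ge-C'\Big(k^2+\frac k{\sqrt\theta}\Big)N^2 .$$
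Now $N(T)^2=d$, and $N(t)\to|m(t_0,x_0)|$ as $t\downarrow t_0$. The lemma follows from Gronwall's inequality and $\operatorname{tr}m\le\sqrt d\,|m|$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{strong}}]
Solutions exist by Proposition \ref{exist}. By the Yamada--Watanabe theorem \cite{YW}, it suffices to prove pathwise uniqueness. Let $X,X'$ be solutions with the same Brownian motion and with $X_s=X'_s$.

\smallskip
\noindent{\bf Step 1.} We prove (i), by a classical argument \cite[Chapter IX, \S3]{RY}. The difference $X'-X$ is absolutely continuous, and $(X'-X)_+$ has derivative $\mathbf 1_{\{X'>X\}}(b(t,X')-b(t,X))$. Hence $\max\{X,X'\}=X+(X'-X)_+$ is also a solution. By Theorem \ref{weak} it has the same law as $X$ and as $X'$, which forces $X=X'$.

\smallskip
\noindent{\bf Step 2.} For (ii), set $c=c_d:=1/(4C_d)$. By treating short time intervals one after another, we may assume that we work on $[s,T]$, that $h$ vanishes outside it, and that $\int_Eh\le c|E|^{1/2}$ for all $E$. The decreasing rearrangement of $h$ then satisfies $h^*(r)\le c/\sqrt r$.

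For $0<\tau<1$, put $L=\log(1/\tau)$, $E=\{h>c/\sqrt\tau\}$ and $k=h\mathbf 1_{E^c}$. As in \eqref{tail}, $\int_Eh\le c\sqrt\tau$. Moreover $k^*(r)\le c\min\{\tau^{-1/2},r^{-1/2}\}$. By the Hardy--Littlewood inequality, for every $t_0\in[s,T)$,
$$\int_{t_0}^T\Big(k^2+\frac k{\sqrt{t-t_0}}\Big)\dd t\le c^2(1+L)+c(2+L)\le c(3+2L).$$
Take $\beta(t,\cdot)=\mathbf 1_{E^c}(t)\,b(t,\cdot)*\eta_\delta$. Lemma \ref{lemflow} gives
\begin{equation}\label{stretch}
\E\,|\nabla\Phi_{t,T}(x)|\le C\tau^{-1/4}\qquad\text{for }s\le t\le T,\ x\in\R^d,
\end{equation}
with $C$ independent of $\tau$ and $\delta$.

\smallskip
\noindent{\bf Step 3.} Let $\phi(z)=1-e^{-|z|^2}$, so that $|\nabla\phi|\le1$, and define
$$v(t,x,y):=\E\,\phi\big(\Phi_{t,T}(x)-\Phi_{t,T}(y)\big).$$
This function solves the backward equation for two diffusions with drift $\beta$ and a common noise, and it vanishes for $x=y$. By \eqref{stretch}, both $|\nabla_xv|$ and $|\nabla_yv|$ are at most $C\tau^{-1/4}$. It\^o's formula for $v(t,X_t,X'_t)$ yields
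$$\E\,\phi(X_T-X'_T)\le C\tau^{-1/4}\,\E\int_s^T\Big(|b-\beta|(t,X_t)+|b-\beta|(t,X'_t)\Big)\dd t .$$
Let $\delta\to0$ and use Lemma \ref{ac}, as in \eqref{error}. We find $\E\,\phi(X_T-X'_T)\le2Cc\,\tau^{1/4}$. As $\tau$ is arbitrary, $X_T=X'_T$ almost surely. The same argument applies to every earlier time, and the paths are continuous.
\end{proof}

\section{Proof of Theorem \ref{nostrong}}\label{S4}

The drift is a self-similar version of the alternating sine flow of Pierrehumbert \cite{Pi}, with the random phases supplied by the Brownian motion itself. Two nearby points are kept apart by a negative power of their distance, a Lyapunov function familiar from the theory of stochastic flows \cite{BS}. In this section, superscripts on $X$ and $W$ denote coordinates.

Choose $\ell\in(0,\frac12)$ with $\PP(\sup_{r\le\ell}|B_r|>1)\le\frac1{20}$. Choose $\chi\ge0$ in $C_c^\infty((0,\ell))$ with $\int\chi=1$. For $A\ge1$ and $1\le t\le4$, put
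\begin{equation}\label{b0}
b_0(t,x):=A\chi(t-\tfrac32)\sin(x_2)\,e_1+A\chi(t-3)\sin(x_1)\,e_2 .
\end{equation}
Each of the two shears is preceded by an interval of length $\frac12$ without drift.

\begin{lemma}\label{lemshear}
There is $\epsilon\in(0,1)$, independent of $A$, with the following property. Let $X,X'$ solve the equation with drift $b_0$ on $[1,4]$ with the same Brownian motion. Suppose that $y=X_1-X'_1$ lies in the plane spanned by $e_1,e_2$, and put $y'=X_4-X'_4$. Then $y'$ lies in the same plane, and
\begin{equation}\label{always}
|y'|_\infty\ge(1+A)^{-2}|y|_\infty .
\end{equation}
Moreover, on the event $\{|y|_\infty\le(1+A)^{-1}\}$,
\begin{equation}\label{often}
\PP\big(|y'|_\infty\ge\tfrac12\epsilon^2A\,|y|_\infty\ \big|\ \F_1\big)\ge\tfrac45 .
\end{equation}
\end{lemma}

\begin{proof}
On $[1,\frac52]$ the second coordinates have no drift, so their difference stays equal to $y_2$. The difference of the first coordinates therefore changes by
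$$A\int\chi(t-\tfrac32)\big[\sin X_t^2-\sin(X_t^2-y_2)\big]\dd t=\xi y_2,\qquad\xi:=A\,\frac{\sin(y_2/2)}{y_2/2}\,\operatorname{Re}\big(e^{i\Theta}\zeta\big),$$
where the quotient is read as $1$ when $y_2=0$, and
$$\Theta=X^2_{3/2}-\frac{y_2}2,\qquad\zeta=\int_0^\ell\chi(r)\exp\big[i\big(W^2_{3/2+r}-W^2_{3/2}\big)\big]\dd r .$$
The second shear acts in the same way. Thus
\begin{equation}\label{twoshears}
y_1'=y_1+\xi y_2,\qquad y_2'=y_2+\xi'y_1',\qquad|\xi|,|\xi'|\le A .
\end{equation}
Inverting these two maps gives \eqref{always}.

Given $\F_1$, the variable $\Theta$ is Gaussian with variance $\frac12$ and is independent of $\zeta$. In particular its density modulo $2\pi$ is bounded by an absolute constant. By the choice of $\ell$, we have $|\zeta|\ge\cos1\ge\frac12$ with probability at least $\frac{19}{20}$. If this holds and $|y_2|\le1$, then $\xi=A\kappa\cos(\Theta+\arg\zeta)$ with $\kappa\ge\frac14$. The set of $\vartheta\in[0,2\pi]$ with $|a+\kappa\cos\vartheta|\le\epsilon$ has measure $O(\sqrt\epsilon)$, uniformly in $a\in\R$ and $\kappa\ge\frac14$. So we can fix an absolute $\epsilon\in(0,1)$ such that
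$$\PP\big(|a+\xi|\le\epsilon A\mid\F_1\big)\le\tfrac1{10}\qquad\text{for every $\F_1$-measurable }a .$$
The same bound holds for $\xi'$ given $\F_{5/2}$, provided that $|y_1'|\le1$.

Now let $|y|_\infty\le(1+A)^{-1}$, so that $|y_2|\le1$ and $|y_1'|\le1$. With conditional probability at least $\frac45$, we have both
$$|y_1'|\ge\epsilon A|y_2|\qquad\text{and}\qquad|y_2'|\ge\epsilon A|y_1'| .$$
If $|y_1|\ge2A|y_2|$, then \eqref{twoshears} gives $|y_1'|\ge\frac12|y|_\infty$. Otherwise $|y|_\infty\le2A|y_2|$, and the first inequality gives $|y_1'|\ge\frac\epsilon2|y|_\infty$. In both cases the second inequality yields \eqref{often}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{nostrong}}]
\noindent{\bf Step 1.} We define the drift. Put $G=\epsilon^2A/4$ and $M=2(1+A)^2$, and fix $A$ so large that $G^4>M$. The function $\alpha\mapsto\frac45G^{-\alpha}+\frac15M^\alpha$ equals $1$ at $\alpha=0$ and has a negative derivative there. So we may fix $\alpha>0$ with
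$$\lambda:=\tfrac45G^{-\alpha}+\tfrac15M^\alpha<1 .$$
Set $b(0,\cdot)=0$ and
$$b(t,x):=2^jb_0(4^jt,2^jx)\qquad\text{for }4^{-j}\le t\le4^{1-j},\ j\ge1 .$$
Since $b_0$ vanishes near $t=1$ and $t=4$, the field $b$ is smooth for $t>0$. It is divergence free and self-similar as claimed, and $|b(t,x)|\le C/\sqrt t$ with $C=2A\|\chi\|_\infty$. Hence $b\in\mathcal B(2C\sqrt t)$, and uniqueness in law follows from Theorem \ref{weak}.

\smallskip
\noindent{\bf Step 2.} We keep two approximate solutions apart. For $N\ge1$, let $Y^{(N)}$ and $Z^{(N)}$ solve \eqref{sde} with drift $b\,\mathbf 1_{\{t\ge4^{-N}\}}$ and the same $W$, starting at time $0$ from $0$ and $2^{-N}e_1$, respectively. Define
$$\rho_j:=2^j\big|Y^{(N)}_{4^{-j}}-Z^{(N)}_{4^{-j}}\big|_\infty,\qquad0\le j\le N,$$
so that $\rho_N=1$. For $1\le j\le N$, the processes $2^jY^{(N)}_{4^{-j}t}$ and $2^jZ^{(N)}_{4^{-j}t}$, $1\le t\le4$, satisfy the hypotheses of Lemma \ref{lemshear}, with $|y|_\infty=\rho_j$ and $|y'|_\infty=2\rho_{j-1}$.

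Therefore $\rho_{j-1}\ge\rho_j/M$ always. When $\rho_j\le(1+A)^{-1}$, we also have $\rho_{j-1}\ge G\rho_j$ with conditional probability at least $\frac45$. Treating the cases $\rho_j\le(1+A)^{-1}$ and $\rho_j>(1+A)^{-1}$ separately, we get
$$\E\,\rho_{j-1}^{-\alpha}\le\lambda\,\E\,\rho_j^{-\alpha}+M^\alpha(1+A)^\alpha .$$
Iteration gives
\begin{equation}\label{apart}
\E\,\big|Y^{(N)}_1-Z^{(N)}_1\big|_\infty^{-\alpha}\le1+\frac{M^\alpha(1+A)^\alpha}{1-\lambda}\qquad\text{for all }N .
\end{equation}

\smallskip
\noindent{\bf Step 3.} We pass to the limit. The drifts are bounded by the integrable function $C/\sqrt t$, so the triples $(Y^{(N)},Z^{(N)},W)$ are tight in $C([0,1];\R^{3d})$. Let $(X,X',W)$ be a limit point in law. Then $W$ is a Brownian motion for the filtration of the triple. Since $b$ is continuous in $x$, both $X$ and $X'$ solve \eqref{sde} from $(0,0)$. The function $|\cdot|_\infty^{-\alpha}$ is lower semicontinuous, so \eqref{apart} persists in the limit. Hence $X_1\ne X'_1$ almost surely.

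It remains to exclude strong solutions, for which we argue as in \cite{Ch}. By \eqref{sde}, the Brownian motion is a Borel function of the solution. The joint law of a solution and its Brownian motion is thus unique. If one solution were of the form $F(W)$, every solution would be of this form with the same $F$. This would give $X=X'$, a contradiction.
\end{proof}

\appendix
\section{Densities and existence under an integrable bound}

The two results below need only $h\in L^1(0,1)$. The first uses the one-step approximation of Fournier and Printems \cite{FP}, in the form developed by Debussche and Romito \cite{DR}. We write $\|\cdot\|$ for the total variation norm.

\begin{lemma}\label{ac}
Let $W$ be an $(\F_t)$-Brownian motion, and let $X$ be a continuous adapted process on $[s,1]$ such that
\begin{equation}\label{incr}
|X_t-X_r-W_t+W_r|\le\int_r^th\qquad\text{for }s\le r\le t\le1 .
\end{equation}
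Then for almost every $t\in(s,1)$ the law $\mu_t$ of $X_t$ is absolutely continuous, and
$$\|\mu_t-\mu_t*\eta_\delta\|\le C(t)\,\delta^{1/3}\qquad\text{for }0<\delta\le(t-s)^{3/4}.$$
The exceptional set of times and the constant $C(t)$ do not depend on $X$.
\end{lemma}

\begin{proof}
By Lebesgue's theorem, $M(t)=\sup_{\varepsilon>0}\varepsilon^{-1}\int_{t-\varepsilon}^th$ is finite for almost every $t$. Fix such a $t$ and put $\varepsilon=\delta^{4/3}$. For a Borel function $f$ with $|f|\le1$, let $F=f*(\eta_\delta-\eta_{\delta/2})$, so that $|\nabla F|\le C/\delta$. Let $Y=X_{t-\varepsilon}+W_t-W_{t-\varepsilon}$, and let $\gamma_\varepsilon$ be the Gaussian density of covariance $\varepsilon\,\mathrm{Id}$. Then
$$|\E F(X_t)-\E F(Y)|\le\frac{CM(t)\varepsilon}\delta,\qquad|\E F(Y)|\le\|\gamma_\varepsilon*(\eta_\delta-\eta_{\delta/2})\|_{L^1}\le\frac{C\delta}{\sqrt\varepsilon}.$$
Hence $\|\mu_t*\eta_\delta-\mu_t*\eta_{\delta/2}\|\le C(1+M(t))\delta^{1/3}$. Summing over dyadic values of $\delta$, we see that $\mu_t*\eta_{2^{-k}\delta}$ converges in $L^1$ at the stated rate. Its weak limit is $\mu_t$.
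\end{proof}

The existence statement in the next proposition is contained in \cite{Kr1}. We include a proof because the approximation is used in Section \ref{S2}.

\begin{prop}\label{exist}
Assume \eqref{bound}, and let $X^{(k)}$ solve \eqref{sde} with the regular drift $\beta_k=(b\,\mathbf 1_{\{h\le k\}})*\eta_{1/k}$. Then the pairs $(X^{(k)},W)$ are tight, and every limit point in law is a solution of \eqref{sde} with drift $b$.
\end{prop}

\begin{proof}
Tightness follows from \eqref{incr}. A limit point $(X,W)$ also satisfies \eqref{incr}, and $W$ is a Brownian motion for the filtration of the pair.

For almost every $t$ and small $\delta$, Lemma \ref{ac} gives
$$\E\,|\beta_k-\beta_j|(t,X^{(k)}_t)\le2C(t)h(t)\,\delta^{1/3}+\E\big(|\beta_k-\beta_j|*\eta_\delta\big)(t,X^{(k)}_t).$$
The fields $\beta_k(t,\cdot)$ are bounded by $h(t)$ and converge almost everywhere to $b(t,\cdot)$. So, for fixed $\delta$, the last convolution is bounded and tends to zero locally uniformly as $j,k\to\infty$. Using tightness, then letting $\delta\to0$, and then applying dominated convergence in $t$, we obtain
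$$\lim_{j,k\to\infty}\E\int_s^1|\beta_k-\beta_j|(t,X^{(k)}_t)\dd t=0 .$$
The functional
$$F_j(X,W)=\min\Big\{1,\ \sup_{s\le t\le1}\Big|X_t-x-\int_s^t\beta_j(r,X_r)\dd r-W_t+W_s\Big|\Big\}$$
is bounded and continuous, and $F_j(X^{(k)},W)\le\int_s^1|\beta_k-\beta_j|(t,X^{(k)}_t)\dd t$. Hence $\E F_j(X,W)\to0$ as $j\to\infty$. Finally, $X_t$ has a density for almost every $t$, so $\E\int_s^1|\beta_j-b|(t,X_t)\dd t\to0$. Therefore $(X,W)$ satisfies \eqref{sde}.
\end{proof}

\end{document}
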